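\documentclass[conference]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\def\tr{\mathrm{tr}}
\def\diag{\mathrm{diag}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZF}{\mathrm{ZF}}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Designing Multi-User MIMO for Energy Efficiency: \\ The Joint Optimum over All Linear Precoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the number of antennas $M$, the number of users $K$, the transmit power, and the precoder of a multi-user multiple-input multiple-output (MIMO) downlink can be chosen freely, provided that every user is guaranteed the same rate. Which choice gives the highest energy efficiency (bit/Joule)? The known closed-form answers fix the precoder, usually to zero-forcing (ZF), and hold some of the parameters constant. This work optimizes all four jointly, over \emph{every} linear precoder and for arbitrary circuit power coefficients. The main step is to prove that the large-system formula for the least transmit power is exact to within \emph{one antenna} at all finite $M$ and $K$. The resulting efficiency has a single local optimum, which is computed from scalar equations and gives the true maximum to within a factor $1+2/M$. A parallel result holds with imperfect channel knowledge. Apart from the rounding of $M$, ZF never loses more than $1/33$ of the optimum, and its exact worst-case loss, about $2.5\%$, is identified.
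\end{abstract}

\section{Introduction}

The energy efficiency (EE) of a cellular system is the number of bits that it delivers per Joule. More base station (BS) antennas reduce the radiated power, and more user equipments (UEs) share the fixed costs, but both increase the power spent in circuits and signal processing. The most efficient system therefore has a finite size, which depends on the hardware and on how interference is handled.

In this work, we study the downlink design problem of Bj\"ornson, Sanguinetti, Hoydis, and Debbah \cite{BSHD14}. They derived the EE-optimal number of antennas $M$, number of UEs $K$, and transmit power, one at a time, assuming ZF precoding, perfect channel state information (CSI), and $M\geq K$. The joint optimum was left to an exhaustive search or to an alternating algorithm without a global guarantee. Their journal paper \cite{BSHD15} poses the problem for general linear processing and also covers ZF with imperfect CSI, but treats all other precoders by simulation.

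Joint optimization has been carried out in related settings. Uplink ZF at a fixed sum rate was analyzed in \cite{Mohammed}, which gives a sufficient condition for a single-user system to be optimal. Multi-cell uplinks with a prescribed signal-to-interference-and-noise ratio (SINR) were optimized in \cite{BSK16} for maximum ratio combining, with a proof of global convergence, and in \cite{Pizzo} for ZF. Recently, \cite{Enqvist} optimized the power, bandwidth, and antenna number of a single-user link. Each of these works fixes the processing scheme. The obstacle to going further is that the optimal linear precoder is defined by a random fixed-point equation \cite{Wiesel}. Its power is known in the limit $M,K\to\infty$ \cite{TseHanly,Zakhour,SMBD}, but a limit does not bound the EE when $M$ and $K$ are themselves the optimization variables.

We remove this obstacle by showing that the limiting formula errs by at most one antenna, whatever the system size and the SINRs (Theorems~\ref{th:block} and~\ref{th:stat}). We are not aware of an earlier finite-size result of this kind. The corresponding EE has a hidden convexity (Theorem~\ref{th:joint}). Together, these facts give our main result, Theorem~\ref{th:main}, which determines the maximal EE up to the cost of two antennas without assuming ZF or $M\geq K$, and has a counterpart for imperfect CSI. We also obtain an exact test for when more UEs should be served, and the sharp worst-case loss of ZF (Theorem~\ref{th:zf}).

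\section{Problem Formulation}

A BS with $M$ antennas serves $K$ single-antenna UEs. Each coherence block has $T\geq2$ channel uses, of which $K<T$ carry uplink pilots; $T$ need not be an integer. The channel of UE $k$ is $\vect{h}_k=\sqrt{\lambda_k}\,\vect{g}_k$, with independent $\vect{g}_k\sim\mathcal{CN}(\vect{0},\vect{I}_M)$. The variances $\lambda_k$ are i.i.d., independent of the $\vect{g}_k$, and known to the BS. With noise variance $\sigma^2$, we set $A_\lambda=\E\{\sigma^2/\lambda_k\}<\infty$.

A \emph{linear precoder} is any measurable map from the knowledge of the BS to vectors $\vect{v}_1,\ldots,\vect{v}_K\in\mathbb{C}^M$. Its normalized transmit power $\rho$ is defined by $\sum_k\E\{\|\vect{v}_k\|^2\}=\rho KA_\lambda$. The BS knows $\hat{\vect{g}}_k$, where
\begin{equation}
\vect{g}_k=\sqrt{1-\xi}\,\hat{\vect{g}}_k+\sqrt{\xi}\,\vect{e}_k
\end{equation}
and $\hat{\vect{g}}_k,\vect{e}_k$ are independent and $\mathcal{CN}(\vect{0},\vect{I}_M)$. \emph{Perfect CSI} means $\xi=0$. For \emph{imperfect CSI}, we follow \cite{BSHD15} and let UE $k$ send its pilot with power $\rho\sigma^2/\lambda_k$. Pilots and data then have the same average power, and minimum mean squared error estimation gives $\xi=1/(1+K\rho)$.

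\subsection{Rate Guarantees}

Every UE, wherever it is located, must get the rate $R=(1-\frac KT)\log_2(1+\gamma)$, where $\gamma>0$ is a design parameter. We consider the two usual meanings of this requirement.

\begin{definition}
The \emph{block guarantee}, used with perfect CSI, requires almost surely that
\begin{equation}\label{eq:sinr}
\mathrm{SINR}_k=\frac{|\vect{h}_k^H\vect{v}_k|^2}{\sum_{l\neq k}|\vect{h}_k^H\vect{v}_l|^2+\sigma^2}\geq\gamma\quad\text{for all }k.
\end{equation}
The \emph{statistical guarantee}, used with either type of CSI, requires for almost all $\lambda_1,\ldots,\lambda_K$ and all $k$ that
\begin{equation}\label{eq:hard}
\frac{|\E\{\vect{h}_k^H\vect{v}_k\}|^2}{\sum_{l}\E\{|\vect{h}_k^H\vect{v}_l|^2\}-|\E\{\vect{h}_k^H\vect{v}_k\}|^2+\sigma^2}\geq\gamma,
\end{equation}
where the expectations are over the small-scale fading.
\end{definition}

The block guarantee is the one imposed in \cite[Lemma~1]{BSHD14} and in \cite{BSHD15}. The statistical guarantee is the hardening bound \cite{Book}, which needs no instantaneous CSI at the UEs. Each makes the ergodic rate in \cite[Eq.~(1)]{BSHD14} at least $R$.\footnote{Under \eqref{eq:hard}, a deterministic scalar equalizer has mean squared error at most $1/(1+\gamma)$. Hence $\E\{1/(1+\mathrm{SINR}_k)\}\leq1/(1+\gamma)$, and Jensen's inequality gives the claim.} Throughout, we write
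\begin{equation}
r=\ln(1+\gamma),\qquad \theta=\frac{\gamma}{1+\gamma}=1-e^{-r}.
\end{equation}

\subsection{Energy Efficiency Metric}

We use the power consumption model of \cite{BSHD14}. Let $\eta$ be the amplifier efficiency and $a=A_\lambda/\eta$, and let
\begin{equation}
C(K)=\sum_{i=0}^3C_{i,0}K^i,\qquad D(K)=\sum_{i=0}^2C_{i,1}K^i .
\end{equation}
The coefficients $C_{i,j}\geq0$ are arbitrary, except that some $C_{i,1}$ is positive; otherwise the EE is unbounded. We often omit the argument of $C$ and $D$.

\begin{definition}
The EE of a design that meets its guarantee is
\begin{equation}\label{eq:EE}
\mathrm{EE}=\frac{K(1-\frac KT)\log_2(1+\gamma)}{a\rho K+C(K)+MD(K)}.
\end{equation}
\end{definition}

Our goal is to \emph{maximize \eqref{eq:EE} over the integers $M$ and $K$, the SINR $\gamma$, and all linear precoders}.

\begin{remark}
All precoders are charged the same coefficients. The upper bounds below also apply to a precoder with a different complexity, if its own coefficients are inserted. A power term proportional to the sum rate, as in \cite{BSHD15}, adds a constant to $1/\mathrm{EE}$ and does not move the optimum.
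\end{remark}

\section{Transmit Power with Optimal Linear Precoding}

\subsection{Preliminaries}

For $p_1,\ldots,p_K>0$, let $\vect{u}_k=\sqrt{p_k}\,\vect{g}_k$, $\vect{U}=[\vect{u}_1\ldots\vect{u}_K]$,
\begin{equation}
\vect{Q}=(\vect{I}_M+\vect{U}\vect{U}^H)^{-1},\quad\vect{B}=\vect{U}^H\vect{Q}\vect{U},\quad\vect{S}=\vect{I}_K-\vect{B}.
\end{equation}
Since $\vect{U}\vect{U}^H=\vect{Q}^{-1}-\vect{I}_M$, we have $\vect{B}-\vect{B}^2=\vect{U}^H\vect{Q}^2\vect{U}$. Thus $\vect{0}\preceq\vect{S}\preceq\vect{I}_K$, and
\begin{align}
w_k:=\|\vect{Q}\vect{u}_k\|^2&=B_{kk}-\sum_l|B_{kl}|^2,\label{eq:w}\\
\tr(\vect{Q})&=M-\tr(\vect{B}).\label{eq:trace}
\end{align}
We use the standard fact that a real symmetric matrix with nonpositive off-diagonal entries and positive row sums is positive definite and has an entrywise nonnegative inverse.

The next lemma is uplink-downlink duality; see \cite{Wiesel} for a fixed channel and \cite{Miretti} for the hardening bound. The bracket $\langle\cdot\rangle$ denotes either the value in one block, or the expectation over the fading with deterministic $p_k$.

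\begin{lemma}\label{lem:dual}
For $n_k>0$ and $0<\theta_k<1$, consider the constraints
\begin{equation}\label{eq:constr}
\frac{|\langle\vect{g}_k^H\vect{v}_k\rangle|^2}{\theta_k}-\sum_l\langle|\vect{g}_k^H\vect{v}_l|^2\rangle\geq n_k,\quad k=1,\ldots,K.
\end{equation}
\begin{enumerate}
\item If $\langle B_{kk}\rangle\leq\theta_k$ for all $k$, then \eqref{eq:constr} implies $\sum_k\langle\|\vect{v}_k\|^2\rangle\geq\sum_kp_kn_k$.
\item If $\langle B_{kk}\rangle=\theta_k$ for all $k$, then this bound is attained by $\vect{v}_k=\sqrt{q_k}\,\vect{Q}\vect{u}_k$ for some $q_k\geq0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
By Cauchy--Schwarz, $|\langle\vect{u}_k^H\vect{v}_k\rangle|^2\leq\langle B_{kk}\rangle\langle\vect{v}_k^H\vect{Q}^{-1}\vect{v}_k\rangle$. Multiplying \eqref{eq:constr} by $p_k$ and summing gives
\begin{equation*}
\sum_kp_kn_k\leq\sum_k\langle\vect{v}_k^H\vect{Q}^{-1}\vect{v}_k\rangle-\sum_l\langle\vect{v}_l^H(\vect{Q}^{-1}-\vect{I}_M)\vect{v}_l\rangle,
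\end{equation*}
which is 1). For 2), equality in \eqref{eq:constr} reads $\vect{L}\vect{q}=(p_kn_k)_k$, where $L_{kl}=\theta_k\delta_{kl}-\langle|B_{kl}|^2\rangle$. By \eqref{eq:w}, $\vect{L}$ has row sums $\langle w_k\rangle>0$, so the solution $\vect{q}$ is nonnegative. Its power is $\sum_kq_k\langle w_k\rangle=\vect{1}^T\vect{L}\vect{q}=\sum_kp_kn_k$.
\end{IEEEproof}

\subsection{Power for the Block Guarantee}

The first theorem allows the UEs to have different targets.

\begin{theorem}\label{th:block}
Assume perfect CSI. Fix $\lambda_k$ and targets $\gamma_k>0$, and let
\begin{equation*}
\theta_k=\frac{\gamma_k}{1+\gamma_k},\quad\Theta=\sum_k\theta_k,\quad\Gamma=\sum_k\frac{\sigma^2\gamma_k}{\lambda_k}.
\end{equation*}
Let $P_{\min}$ be the least $\sum_k\|\vect{v}_k\|^2$ that gives $\mathrm{SINR}_k\geq\gamma_k$ for all $k$ in a block, with $P_{\min}=\infty$ if this is infeasible. If $M\leq\Theta$, then $\E\{P_{\min}\}=\infty$. Otherwise,
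\begin{equation}\label{eq:oneantenna}
\frac{\Gamma}{M-\Theta}\leq\E\{P_{\min}\}\leq\frac{\Gamma}{M-\Theta-1},
\end{equation}
where the upper bound requires $M>\Theta+1$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:block}.
\end{IEEEproof}

The left-hand side of \eqref{eq:oneantenna} is the large-system limit of \cite{Zakhour,SMBD}. In it, UE $k$ occupies $\theta_k$ antennas, which is the effective bandwidth of Tse and Hanly \cite{TseHanly}. The necessity of $M>\Theta$ is classical \cite{VAT}. The theorem shows that the limit is a true lower bound in every finite system, and that one extra antenna always suffices to meet it.

Neither constant in \eqref{eq:oneantenna} can be improved. For $K=1$ and $M\geq2$ we have $\E\{P_{\min}\}=\Gamma/(M-1)$, and $\Theta$ can be anywhere in $(0,1)$.

\subsection{Power for the Statistical Guarantee}

The effect of channel estimation is captured by
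\begin{equation}
\varphi(z)=\begin{cases}z,&\text{perfect CSI},\\ z+\sqrt{z^2+z},&\text{imperfect CSI}.\end{cases}
\end{equation}
In both cases, $\varphi$ is increasing and concave, with $\varphi(0)=0$.

\begin{theorem}\label{th:stat}
The statistical guarantee can be met with finite power if and only if $M>K\theta$. The least power is then given by $\rho K=\varphi(K\gamma/G)$, where $G=G(M,K,\gamma)$ satisfies
\begin{equation}\label{eq:G}
M-K\theta\leq G\leq M-K\theta+\theta.
\end{equation}
It is attained by regularized ZF (RZF), with $\vect{v}_k$ proportional to $(\sum_l\hat{\vect{g}}_l\hat{\vect{g}}_l^H+\frac G\gamma\vect{I}_M)^{-1}\hat{\vect{g}}_k$. For $M>K$, ZF needs $\rho K=\varphi(K\gamma/(M-K))$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:stat}.
\end{IEEEproof}

The ZF formula is known \cite{BSHD15} and is included for comparison. Under both guarantees, optimal precoding replaces the array gain $M-K$ of ZF by $M-K\theta$, up to one antenna.

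\section{Optimal EE with Optimal Linear Precoding}

Let $\omega=\theta$ for optimal precoding and $\omega=1$ for ZF. Set
\begin{equation}
N=M-K\omega,\quad z=\frac{K\gamma}{N},\quad P=a\varphi(z)+C+MD,
\end{equation}
and define, for real $1\leq K<T$, $N>0$, and $\gamma>0$,
\begin{equation}\label{eq:F}
F(M,K,\gamma)=\frac{K(1-\frac KT)\log_2(1+\gamma)}{P}.
\end{equation}
For $\omega=1$ and perfect CSI, this is the objective of \cite{BSHD14}, with $\gamma=\rho(M-K)$. We first maximize $F$, and then relate the result to the true optimum.

\subsection{Preliminaries}

A positive function is \emph{log-convex} if its logarithm is convex. As in geometric programming \cite{GP}, we use that sums, products, and positive powers of log-convex functions are log-convex. The factor $\theta/r$ in $1/F$ is log-convex in neither $\ln\gamma$ nor $\ln r$, so we need another coordinate.

\begin{lemma}\label{lem:s}
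The variable $s=\ln(r/\theta)$ increases from $0$ to $\infty$ with $\gamma$. As functions of $s$, the ratios $\theta/r$ and $\gamma/r$ are log-convex, and $1/r$ is strictly log-convex.
\end{lemma}
\begin{IEEEproof}
We have $\frac{ds}{dr}=\frac1r-\frac1\gamma>0$ and $\frac{d^2s}{dr^2}=\frac{1}{4\sinh^2(r/2)}-\frac1{r^2}<0$. Thus $r$ is convex in $s$, and so are $\ln(\theta/r)=-s$ and $\ln(\gamma/r)=r-s$. Finally, $\frac{d}{ds}\ln\frac1r=-(1-\frac r\gamma)^{-1}$ is strictly increasing, because $r/\gamma$ is strictly decreasing.
\end{IEEEproof}

\subsection{Jointly Optimal System Parameters}

\begin{theorem}\label{th:joint}
For both choices of $\omega$ and both types of CSI, $1/F$ is a strictly convex function of $(\ln N,\ln K,s)$. The function $F$ has exactly one local maximizer $(M^*,K^*,\gamma^*)$, which is global. Moreover:
\begin{enumerate}
\item For fixed $K$, the maximizer $(M_K,\gamma_K)$ is the unique solution of
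\begin{equation}\label{eq:stat}
az\varphi'(z)=ND,\qquad\frac Pr=\frac{ND}{\theta}+KD\frac{d\omega}{dr}.
\end{equation}
\item The value $F(K)=F(M_K,K,\gamma_K)$ is strictly increasing on $[1,K^*]$ and strictly decreasing on $[K^*,T)$.
\item We have $K^*>K$ if and only if, at $(M_K,K,\gamma_K)$,
\begin{equation}\label{eq:test}
\frac{T-2K}{T-K}\,P>MD+K(C'+MD').
\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Up to the factor $\ln2$, $1/F$ equals
\begin{equation*}
J=\frac{1}{1-K/T}\left(\frac aK\frac{\varphi(z)}{r}+\frac{C+ND}{Kr}+D\frac\omega r\right).
\end{equation*}
Here $\frac zr=\frac KN\frac\gamma r$ and $\frac{\sqrt{z^2+z}}{r}=\big((\frac zr)^2+\frac zr\frac1r\big)^{1/2}$. The factor $1/(1-K/T)$ is strictly log-convex in $\ln K$. By Lemma~\ref{lem:s}, every term of $J$ is therefore log-convex, and hence convex. One term is $C_{i,1}NK^{i-1}/((1-K/T)r)$ with $C_{i,1}>0$. Its logarithm is $\ln N$ plus a strictly convex function of $(\ln K,s)$, so this term, and hence $J$, is strictly convex. Furthermore,
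\begin{equation*}
J\geq\frac{a\gamma/N+ND/K}{(1-K/T)r}\geq\frac{2\sqrt{a\gamma D/K}}{(1-K/T)r},
\end{equation*}
so the sublevel sets of $J$ are compact. This gives existence and uniqueness, both jointly and for fixed $K$. It also gives 2), since $\min_{N,\gamma}J$ is strictly convex in $\ln K$.

Now treat $N,K,r$ as independent variables. The condition $\partial J/\partial N=0$ is the first equation in \eqref{eq:stat}. Using it and $d\ln\gamma/dr=1/\theta$, the condition $\partial J/\partial r=0$ becomes the second. At such a point,
\begin{equation}\label{eq:dK}
\frac{\partial\ln J}{\partial\ln K}=\frac{MD+K(C'+MD')}{P}-\frac{T-2K}{T-K}.
\end{equation}
By convexity, $K^*>K$ exactly when \eqref{eq:dK} is negative.
\end{IEEEproof}

The first equation in \eqref{eq:stat} gives $\gamma=az^2\varphi'(z)/(KD)$, so only one scalar equation remains. With perfect CSI,
\begin{equation}\label{eq:closed}
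M_K=K\omega+\sqrt{\frac{aK\gamma_K}{D}},\qquad a\rho K=\sqrt{aKD\gamma_K},
\end{equation}
where $\gamma_K$ is the unique positive root of
\begin{equation}\label{eq:root}
\sqrt{aKD\gamma}\,\Big(\frac r\theta-2\Big)=C+KD\Big(\omega-r\frac{d\omega}{dr}\Big).
\end{equation}
Bisection in $K$ with the test \eqref{eq:test} then finds the joint optimum. With perfect CSI, $P=ND+C+MD$ and the test reads
\begin{align}
C_{0,0}+NC_{0,1}>{}&K^2(C_{2,0}+\omega C_{1,1}+NC_{2,1})\nonumber\\
&+2K^3(C_{3,0}+\omega C_{2,1})+\frac{KP}{T-K}.\label{eq:test2}
\end{align}
This says when massive MIMO maximizes $F$. UEs should be added exactly as long as the overhead that they share exceeds the superlinear processing costs and the pilot loss.

\begin{corollary}\label{cor:guide}
Let $\omega=\theta$. For all coefficients, both types of CSI, and every $K$:
\begin{enumerate}
\item $\gamma_K>\gamma_0\approx3.92$ ($5.93$~dB), where $\gamma_0$ is the positive solution of $r=2\theta$;
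\item $M_K>K$.
\end{enumerate}
In addition, either $K^*=1$ or $K^*<T/2$.
\end{corollary}
\begin{IEEEproof}
Concavity gives $a\varphi(z)\geq az\varphi'(z)=ND$, so $P\geq2ND+K\theta D$. Inserting this in \eqref{eq:stat} yields
\begin{equation}\label{eq:NK}
N\Big(\frac r\theta-2\Big)\geq K\big(\theta-r(1-\theta)\big)=K\frac{\gamma-r}{1+\gamma}>0.
\end{equation}
Since $r/\theta$ is increasing, 1) follows. Claim 2) means $N>K(1-\theta)$. By \eqref{eq:NK}, this holds if $\theta(2-\theta)>r(1-\theta)(1+\theta)$, which is true because $\theta(2-\theta)=2(1-\theta)\sinh r$. Finally, if $K^*>1$ then \eqref{eq:dK} vanishes at $K^*$, which forces $T>2K^*$.
\end{IEEEproof}

Thus neither a low SINR nor an overloaded array ever maximizes $F$. In \cite{BSHD14}, the first fact was observed numerically and the second was assumed. The constant $\gamma_0$ and the single-user form of the balance $a\rho K=ND$ in \eqref{eq:closed} appear in \cite{Enqvist}.

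We now state the main result. For $\omega=\theta$, let $\hat K$ be the integer that maximizes $F(K)$; it is $\lfloor K^*\rfloor$ or $\lceil K^*\rceil$. Let $\hat M=M_{\hat K}$, $\hat\gamma=\gamma_{\hat K}$, and $\hat F=F(\hat K)$.

\begin{theorem}\label{th:main}
The following holds for all $T$, $a$, and $C_{i,j}$.
\begin{enumerate}
\item Under the block guarantee, the supremum $\mathrm{EE}^{\mathrm{opt}}$ of \eqref{eq:EE} over all $M$, $K$, $\gamma$, and linear precoders satisfies
\begin{equation}\label{eq:main}
\frac{\hat F}{1+2/\hat M}\leq\mathrm{EE}^{\mathrm{opt}}\leq\hat F.
\end{equation}
The lower bound is met with $\lceil\hat M\rceil+1$ antennas, $\hat K$ UEs, and SINR $\hat\gamma$.
\item Under the statistical guarantee, with either type of CSI, RZF with parameters $(\lceil\hat M\rceil,\hat K,\hat\gamma)$ has $\mathrm{EE}\geq\hat F/(1+1/\hat M)$. Conversely, every design with $M$ antennas has $\mathrm{EE}\leq(1+1/M)\hat F$.
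\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Average Theorem~\ref{th:block} over the $\lambda_k$. A block-guarantee design with finite power has $M>K\theta$ and $\rho\geq\gamma/(M-K\theta)$, so $\mathrm{EE}\leq F(M,K,\gamma)\leq\hat F$. With $\lceil\hat M\rceil+1$ antennas, the upper bound in \eqref{eq:oneantenna} gives $\rho\leq\hat\gamma/(\hat M-\hat K\hat\theta)$. The total power then exceeds $P$ by less than $2D\leq2P/\hat M$, which proves 1).

The achievability in 2) follows in the same way from the lower bound in \eqref{eq:G}. For the converse, let a design consume $P^\circ\geq MD$. By the upper bound in \eqref{eq:G}, the value of $P$ at $(M+\theta,K,\gamma)$ is at most $P^\circ+D\leq(1+1/M)P^\circ$. Hence $\mathrm{EE}\leq(1+1/M)F(M+\theta,K,\gamma)\leq(1+1/M)\hat F$.
\end{IEEEproof}

\subsection{Joint Optimum and Worst-Case Loss of ZF}

From now on, $F$ refers to $\omega=\theta$ and $F_{\ZF}$ to $\omega=1$. Since $F_{\ZF}$ is the exact EE of ZF, Theorem~\ref{th:joint} also solves the joint problem of \cite{BSHD14} over the integers.

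\begin{corollary}\label{cor:int}
With ZF and a given integer $K$, the best integer $M>K$ is $\lfloor M_K\rfloor$ or $\lceil M_K\rceil$. The global integer optimum is found by moving outwards from $K^*$, and stopping on each side when $F_{\ZF}(K)$ falls below the best EE found so far.
\end{corollary}
\begin{IEEEproof}
The function $\min_\gamma J$ is convex in $\ln N$, and $F_{\ZF}(K)$ is a unimodal upper bound on the EE with $K$ UEs.
\end{IEEEproof}

Simulations in \cite{BSHD14,BSHD15} suggest that ZF is nearly optimal. The next theorem proves this for all hardware parameters. For $c>0$, define
\begin{equation*}
f(c)=\min_{\gamma>0}\frac{c\sqrt\gamma+\theta}{r},\qquad f_{\ZF}(c)=\min_{\gamma>0}\frac{c\sqrt\gamma+1}{r},
\end{equation*}
and let $\zeta=\inf_{c>0}f(c)/f_{\ZF}(c)$.

\begin{theorem}\label{th:zf}
We have $\zeta\geq32/33$. For all coefficients, both types of CSI, and every $K$,
\begin{equation}\label{eq:zf}
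F_{\ZF}(K)\geq\zeta F(K).
\end{equation}
Hence, if $M_{\ZF}$ is the value of $M_{\hat K}$ for $\omega=1$, then ZF with $\lceil M_{\ZF}\rceil$ antennas achieves $\mathrm{EE}\geq\zeta\hat F/(1+1/M_{\ZF})$.

The constant is sharp. For each $\zeta'>\zeta$, there are systems with arbitrarily large optimal $K$ in which every ZF design has $\mathrm{EE}<\zeta'\,\mathrm{EE}^{\mathrm{opt}}$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:zf}.
\end{IEEEproof}

A numerical evaluation gives $\zeta\approx0.975$, attained near $c=1$.

\section{Numerical Illustration}

We evaluate the formulas for the scenario in \cite[Table~I]{BSHD14}, which has $T=5760$ and $9\cdot10^6$ channel uses per second. Expressed in Watt, $a\approx0.3737$ and
\begin{align*}
C(K)&\approx4+4.8K+1.04\cdot10^{-6}K^3,\\
D(K)&\approx1+9.005\cdot10^{-3}K+3.125\cdot10^{-6}K^2 .
\end{align*}
With perfect CSI, the test \eqref{eq:test2} holds at $K=84$ and fails at $K=85$. We find $\hat K=85$, $\hat M\approx165.1$, $\hat\gamma\approx363$ ($25.6$~dB), and $\hat F\approx7.53$~Mbit/Joule.

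The ZF optimum reported in \cite{BSHD14} has $M=165$ and $K=85$. At $\gamma=363$, its EE is about $0.05\%$ below $\hat F$. By Theorem~\ref{th:main}, no linear precoder with the same coefficients can improve on it by more than this margin under the block guarantee, whatever the numbers of antennas and UEs.

\section{Conclusions}

The least average power of linear precoding in Rayleigh fading is given, to within one antenna, by the array gain $M-K\gamma/(1+\gamma)$. This reduces the joint design of the antenna number, UE number, transmit power, and precoder to a convex problem in three variables. Its solution always has more antennas than UEs and an SINR above $5.93$~dB. ZF comes within about $2.5\%$ of it, apart from rounding.

The maximal EE over all linear precoders is determined up to the factors in Theorem~\ref{th:main}, not exactly, and these factors are close to one only for large arrays. Theorem~\ref{th:joint} and Corollary~\ref{cor:guide} describe the maximizer of $F$, which is the design that comes this close. The upper bounds concern the guarantees \eqref{eq:sinr} and \eqref{eq:hard}. They do not cover nonlinear precoding, or opportunistic schemes that meet only a fading-averaged rate.

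\appendices

\section{Proof of Theorem \ref{th:block}}\label{app:block}

The SINR targets are the constraints \eqref{eq:constr} with $n_k=\sigma^2/\lambda_k$. We use Gaussian integration by parts, a standard tool for random matrices \cite{Hachem}. The difficulty is that the dual powers $p_k$ depend on the channels, so their derivatives must be controlled.

\subsubsection{Regularization}
Fix $\epsilon>0$, write $p_k=e^{t_k}$, and let
\begin{equation*}
\Psi(\vect{t})=\ln\det(\vect{I}_M+\vect{U}\vect{U}^H)+\sum_k(\epsilon e^{t_k}-\theta_kt_k).
\end{equation*}
Its gradient has entries $B_{kk}+\epsilon p_k-\theta_k$, and its Hessian is
\begin{equation*}
L_{jl}=(B_{ll}+\epsilon p_l)\delta_{jl}-|B_{jl}|^2 .
\end{equation*}
By \eqref{eq:w}, the row sums of $\vect{L}$ are $w_l+\epsilon p_l>0$. Hence $\vect{L}$ is positive definite, and the following hold entrywise:
\begin{equation}\label{eq:Linv}
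\vect{L}^{-1}\geq0,\qquad\vect{L}^{-1}\vect{w}\leq\vect{1}.
\end{equation}
The log-determinant is nonnegative, so $\Psi$ is coercive and has a unique minimizer. This minimizer is a smooth function of the channels, by the implicit function theorem. From now on, $p_k$ denotes its value. It satisfies
\begin{equation}\label{eq:fp}
B_{kk}+\epsilon p_k=\theta_k,\qquad\tr(\vect{Q})=M-\Theta+\epsilon\sum_lp_l .
\end{equation}
In particular, $p_k\leq1/\epsilon$.

\subsubsection{A Divergence Formula}
Fix $k$ and let $\vect{x}=p_k\vect{Q}\vect{g}_k$, so that $\vect{g}_k^H\vect{x}=B_{kk}$. Let $\partial_i$ be the Wirtinger derivative with respect to the $i$th entry of $\vect{g}_k$, and let $\vect{1}_i$ be the $i$th unit vector. With $\vect{t}$ held fixed, $\partial_i\vect{Q}=-p_k\vect{Q}\vect{1}_i\vect{g}_k^H\vect{Q}$, and therefore
\begin{equation}\label{eq:frozen}
\partial_i\vect{x}=p_kS_{kk}\vect{Q}\vect{1}_i,\qquad\partial_iB_{ll}=\sqrt{p_k}\,S_{kl}\,\vect{u}_l^H\vect{Q}\vect{1}_i .
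\end{equation}
With the channels held fixed, $\partial\vect{Q}/\partial t_j=-\vect{Q}\vect{u}_j\vect{u}_j^H\vect{Q}$, so
\begin{equation*}
\frac{\partial\vect{x}}{\partial t_j}=\sqrt{p_k}\,\vect{y}_j,\qquad\text{where }\vect{y}_j=S_{jk}\vect{Q}\vect{u}_j .
\end{equation*}
The second identity in \eqref{eq:frozen} reads $\partial_iB_{ll}=\sqrt{p_k}\,\vect{y}_l^H\vect{1}_i$. Implicit differentiation of \eqref{eq:fp} thus gives
\begin{equation*}
\partial_it_j=-\sqrt{p_k}\sum_l[\vect{L}^{-1}]_{jl}\,\vect{y}_l^H\vect{1}_i .
\end{equation*}
By the chain rule, the divergence of $\vect{x}$, including its dependence on $\vect{g}_k$ through $\vect{t}$, is
\begin{equation}\label{eq:div}
\sum_i\partial_ix_i=p_k\big(S_{kk}\tr(\vect{Q})-\Delta_k\big),
\end{equation}
where $\Delta_k=\sum_{j,l}[\vect{L}^{-1}]_{jl}\,\vect{y}_l^H\vect{y}_j$.

\subsubsection{The Key Bound}
We claim that
\begin{equation}\label{eq:Delta}
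0\leq\Delta_k\leq S_{kk}.
\end{equation}
The lower bound holds because $\vect{L}^{-1}$ is real and positive definite. For the upper bound, note that
\begin{equation*}
|\vect{y}_l^H\vect{y}_j|\leq|S_{jk}||S_{lk}|\sqrt{w_jw_l}\leq\tfrac12\big(|S_{jk}|^2w_l+|S_{lk}|^2w_j\big).
\end{equation*}
Using the symmetry of $\vect{L}^{-1}$, then \eqref{eq:Linv}, and then $\vect{S}^2\preceq\vect{S}$,
\begin{equation*}
\Delta_k\leq\sum_j|S_{jk}|^2[\vect{L}^{-1}\vect{w}]_j\leq[\vect{S}^2]_{kk}\leq S_{kk}.
\end{equation*}

The field $\vect{x}$ is smooth and bounded, since $\|\vect{x}\|^2=p_kw_k\leq1/\epsilon$. Its divergence is bounded, by \eqref{eq:div} and \eqref{eq:Delta}. Integration by parts against a smooth cutoff that tends to one therefore gives $\E\{\vect{g}_k^H\vect{x}\}=\E\{\sum_i\partial_ix_i\}$, that is,
\begin{equation}\label{eq:stein}
\theta_k-\epsilon\E\{p_k\}=\E\big\{p_k\big(S_{kk}\tr(\vect{Q})-\Delta_k\big)\big\}.
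\end{equation}

\subsubsection{Upper Bound}
Let $M>\Theta+1$. By \eqref{eq:fp}, $S_{kk}\geq1-\theta_k$ and $\tr(\vect{Q})\geq M-\Theta$. Hence \eqref{eq:Delta} and \eqref{eq:stein} give
\begin{equation*}
\theta_k\geq(1-\theta_k)(M-\Theta-1)\E\{p_k\}.
\end{equation*}
Thus $Z_\epsilon=\sum_kp_kn_k$ has mean at most $\Gamma/(M-\Theta-1)$. By Fatou's lemma, so does $Z=\liminf_{m\to\infty}Z_{1/m}$.

In a block with $Z<\infty$, choose a subsequence along which $Z_{1/m}\to Z$ and all $p_k$ converge. By \eqref{eq:fp}, the limit satisfies $B_{kk}=\theta_k$, and in particular $p_k>0$. Lemma~\ref{lem:dual} then gives $P_{\min}=Z$. The limit is the unique critical point of $\Psi$ for $\epsilon=0$, so the resulting precoder is measurable.

\subsubsection{Lower Bound}
Suppose that $\E\{P_{\min}\}<\infty$. Since $B_{kk}\leq\theta_k$, Lemma~\ref{lem:dual} gives $Z_\epsilon\leq P_{\min}$. Hence $p_k\leq P_{\min}/n_k$ for every $\epsilon$. As $\epsilon\to0$, it follows from \eqref{eq:fp} that $S_{kk}\tr(\vect{Q})$, which lies in $[0,M]$, tends almost surely to $(1-\theta_k)(M-\Theta)$. Using $\Delta_k\geq0$ and dominated convergence in \eqref{eq:stein},
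\begin{equation*}
\theta_k\leq(1-\theta_k)(M-\Theta)\E\{p_k\}+o(1).
\end{equation*}
This forces $M>\Theta$ and $\liminf_{\epsilon\to0}\E\{p_k\}\geq\gamma_k/(M-\Theta)$. Since $\E\{P_{\min}\}\geq\sum_kn_k\E\{p_k\}$, the proof is complete.

\section{Proof of Theorem \ref{th:stat}}\label{app:stat}

Fix the $\lambda_k$, and let $\Pi=\sum_k\E\{\|\vect{v}_k\|^2\}$ be the conditional mean power. The errors $\vect{e}_k$ are independent of the precoder. Hence \eqref{eq:hard} is equivalent to \eqref{eq:constr} for the vectors $\hat{\vect{g}}_k$, with $\theta_k=\theta$ and
\begin{equation}\label{eq:nk}
n_k=\frac{\sigma^2/\lambda_k+\xi\Pi}{1-\xi}.
\end{equation}
Form $\vect{Q},\vect{B},\vect{S}$ from the $\hat{\vect{g}}_k$ with a common deterministic $p_k=p$. By symmetry, $\E\{B_{kk}\}=\E\{\tr(\vect{B})\}/K$. This mean increases continuously and strictly from $0$ to $\min(M,K)/K$ as $p$ runs over $(0,\infty)$.

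If $M\leq K\theta$, then Lemma~\ref{lem:dual} applies for every $p$, so $\Pi=\infty$. Otherwise, choose $p$ such that $\E\{B_{kk}\}=\theta$, and set $G=\gamma/p$. Lemma~\ref{lem:dual} gives $\Pi\geq p\sum_kn_k$. Averaging over the $\lambda_k$ yields
\begin{equation}\label{eq:rho}
(1-\xi)\rho\geq p(1+K\xi\rho).
\end{equation}
For $\xi=0$, this is $\rho\geq p$. For $\xi=1/(1+K\rho)$, it is $(K\rho)^2\geq Kp(1+2K\rho)$. In both cases it is equivalent to $K\rho\geq\varphi(Kp)$.

Conversely, let equality hold in \eqref{eq:rho}, and put $\Pi=\rho\sum_k\sigma^2/\lambda_k$ in \eqref{eq:nk}. The RZF precoder from Lemma~\ref{lem:dual} then has power $p\sum_kn_k=\Pi$, so it meets \eqref{eq:hard}. For ZF with $\hat{\vect{g}}_k^H\vect{v}_l=\sqrt{\gamma n_k}\,\delta_{kl}$, the inverse Wishart mean gives the power $\gamma\sum_kn_k/(M-K)$. The same calculation thus applies with $p=\gamma/(M-K)$.

It remains to prove \eqref{eq:G}. Since $p$ is deterministic, integration by parts and \eqref{eq:frozen} give $\theta=p\,\E\{S_{kk}\tr(\vect{Q})\}$. By \eqref{eq:trace}, $\tr(\vect{Q})$ and $\tr(\vect{S})$ differ by a constant, so their covariance is nonnegative. Summing over $k$,
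\begin{equation*}
K\theta\geq p\,\E\{\tr(\vect{S})\}\E\{\tr(\vect{Q})\}=pK(1-\theta)(M-K\theta),
\end{equation*}
which is $G\geq M-K\theta$.

For the other bound, let $\vect{Q}_k$ be $\vect{Q}$ with UE $k$ removed, and let $Y=\hat{\vect{g}}_k^H\vect{Q}_k\hat{\vect{g}}_k$. The Sherman--Morrison formula gives $B_{kk}=pY/(1+pY)$ and
\begin{equation*}
\tr(\vect{Q}_k)-\tr(\vect{Q})=\frac{p\,\hat{\vect{g}}_k^H\vect{Q}_k^2\hat{\vect{g}}_k}{1+pY}\leq B_{kk}.
\end{equation*}
By Jensen's inequality, $\gamma\leq p\,\E\{Y\}=p\,\E\{\tr(\vect{Q}_k)\}\leq p(M-K\theta+\theta)$.

\section{Proof of Theorem \ref{th:zf}}\label{app:zf}

\subsubsection{Comparison}
Fix $K$, and let $(N,\gamma)$ maximize $F$. Put $H=C+KD$, and define $c$ by $a\varphi(z)+ND=c\sqrt\gamma\,H$. Then $P\geq H(c\sqrt\gamma+\theta)$.

For $\gamma'\geq\gamma$, use ZF with SINR $\gamma'$ and $N'=N\sqrt{\gamma'/\gamma}$. This multiplies $z$ by $\sqrt{\gamma'/\gamma}$. By the concavity of $\varphi$, the total power is at most $H(c\sqrt{\gamma'}+1)$.

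Let $\gamma_c$ attain $f_{\ZF}(c)$. If $\gamma_c\geq\gamma$, the choice $\gamma'=\gamma_c$ gives $F_{\ZF}(K)/F(K)\geq f(c)/f_{\ZF}(c)$. Otherwise, the choice $\gamma'=\gamma$ gives
\begin{equation*}
\frac{F_{\ZF}(K)}{F(K)}\geq\frac{c\sqrt\gamma+\theta}{c\sqrt\gamma+1}.
\end{equation*}
The right-hand side is increasing in $\gamma$, and its value at $\gamma_c$ is at least $f(c)/f_{\ZF}(c)$. This proves \eqref{eq:zf}. Rounding $M_{\ZF}$ up adds less than $D\leq P/M_{\ZF}$ to the power $P$ of the ZF design.

\subsubsection{The Bound $\zeta\geq32/33$}
Let $\gamma$ attain $f(c)$. Stationarity gives $c\sqrt\gamma(\frac{r}{2\theta}-1)=\theta-r(1-\theta)>0$. Hence $\gamma>\gamma_0>3.9$ and $c\sqrt\gamma+\theta=r\theta(2\theta-1)/(r-2\theta)$. Using the same $\gamma$ in $f_{\ZF}$,
\begin{equation*}
\frac{f_{\ZF}(c)}{f(c)}-1\leq\frac{1-\theta}{c\sqrt\gamma+\theta}=\frac{1+1/\gamma-2/r}{\gamma-1}.
\end{equation*}
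It suffices to show that $\psi(\gamma)=\frac2r-\frac1\gamma-1+\frac{\gamma-1}{32}$ is positive for $\gamma\geq3.9$.

We have $\psi''\geq0$ if and only if $\theta^2\gamma(r+2)\geq r^3$. This holds on the stated range, because $\gamma\geq r+\frac{r^2}{2}+\frac{r^3}{6}\geq r^2$ and, since $1+\gamma\geq r+2$ there, $\theta^2\geq1-\frac{2}{1+\gamma}\geq\frac{r}{r+2}$. Thus $\psi$ lies above its tangent at $\gamma=8$. Direct evaluation gives
\begin{align*}
\psi(8)&=\frac{2}{\ln9}-\frac{29}{32}>0.0039,\\
\psi'(8)&=\frac{3}{64}-\frac{2}{9(\ln9)^2}\in(0,\,0.0009).
\end{align*}
Hence $\psi(\gamma)>0.0039-4.1\cdot0.0009>0$.

\subsubsection{Sharpness}
Choose $c$ with $f(c)/f_{\ZF}(c)<\zeta'$, and a large integer $K$. Take perfect CSI, $C\equiv0$, $D\equiv1$, and $a=Kc^2/4$. Then $\min_NP=K(c\sqrt\gamma+\omega)$, so $F_{\ZF}(K)/F(K)=f(c)/f_{\ZF}(c)$.

For ZF, the ratio $M_K/P$ lies in $(0,1)$ and does not depend on $T$. We can thus choose $T>2K$ so that \eqref{eq:dK} vanishes. Then $K$ is optimal for ZF, and every ZF design has $\mathrm{EE}\leq F_{\ZF}(K)$. On the other hand, the construction in Theorem~\ref{th:main}, applied at this $K$, and Corollary~\ref{cor:guide} give $\mathrm{EE}^{\mathrm{opt}}\geq F(K)/(1+2/K)$. The claim follows once $(1+2/K)f(c)/f_{\ZF}(c)<\zeta'$.

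\end{document}
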